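\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sEnd}{\underline{End}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\qper}{qper}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\def\lotimes{\otimes^{\mathrm{L}}}
\def\seg{\mathbin{\#}}
\def\Db{\mathrm{D^b}}
\def\rC{\mathrm{C}}
\def\RG{\mathrm{R}\Gamma}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cQ{\mathcal{Q}}
\def\sS{\mathsf{S}}
\def\sM{\mathsf{M}}
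\def\sD{\mathsf{D}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sJ{\mathsf{J}}
\def\sP{\mathsf{P}}
\def\Wedge{{\textstyle\bigwedge}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Assum}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Strict root pairs from Segre--Veronese rings]{Higher hereditary algebras and strict root pairs arising from Segre--Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 16E35, 14F08, 16S37, 16G10}
\keywords{Segre product, Veronese subring, Koszul algebra, singularity category, higher representation infinite algebra, strict root pair, Lefschetz decomposition}

\begin{document}
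\begin{abstract}
Let $R$ be any singular Gorenstein Segre product of Veronese subrings of polynomial rings, of dimension $d$ and Gorenstein parameter $a$. We construct a tilting object in its graded singularity category whose endomorphism algebra is $(d-a-1)$-representation infinite and carries a strict $a$-th root pair. This identifies the singularity category with a folded cluster category, compatibly with cluster tilting objects, and produces a twisted $(d-a)$-Calabi--Yau algebra. The case of one factor is a theorem of Hanihara, and the case of products of projective lines answers a question which he left open. The proof shows more generally that the existence of such a tilting object with a linear complete resolution passes to Veronese subrings and Segre products of Koszul Gorenstein rings. We apply this also to quadrics and to some Grassmannians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
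\tableofcontents

\section{Introduction}
\subsection{Background}
Let $R$ be a connected graded Gorenstein isolated singularity of dimension $d$ and Gorenstein parameter $a>0$ over a field $k$. Its graded singularity category $\sg^\Z\!R$ is the stable category of graded maximal Cohen--Macaulay (CM) modules \cite{Bu}. Hanihara and Iyama \cite[0.1]{HI} proved that any tilting object $T\in\sg^\Z\!R$, with endomorphism algebra $A$, gives a commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix@R=5mm{
\sg^\Z\!R\ar[d]^-\simeq\ar[r]&\sg^{\Z/a\Z}\!R\ar[r]\ar[d]^-\simeq&\sg R\ar[d]^-\simeq\\
\operatorname{per}A\ar[r]&\rC_{d-1}(A)\ar[r]&\rC_{d-1}^{(1/a)}(A)}}
\end{equation}
whose second row ends with the cluster category and the folded cluster category of $A$.

How much this diagram says about $R$ depends on the choice of $T$. The functor $\Omega(1)$ is an $a$-th root of $\nu_{d-a-1}^{-1}$, where $\nu_m=\nu\circ[-m]$ is the shifted Serre functor. One would therefore like $A$ to be $(d-a-1)$-representation infinite \cite{HIO}. One would also like $T$ to consist of $a$ consecutive terms of an $\Omega(1)$-orbit, so that the root belongs to a {\it strict root pair} \cite{H2}.

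Hanihara \cite[1.1]{H1} found such a $T$ for the Gorenstein Veronese subrings of a polynomial ring. For the Segre product of $r$ copies of $k[x,y]$ he found a tilting object with $(r-2)$-representation infinite endomorphism algebra. He showed that it gives a strict root pair for $r=3$, and left open whether some tilting object gives a root pair, strict or not, for general $r$ \cite[after 5.1]{H1}.

Several other results are close to this problem. Tilting objects for quotient and toric singularities are studied in \cite{IT,CLZ}, and cluster tilting modules for various Segre products in \cite{HiN,H3,HaN}. Strict root pairs on tensor products and on derived categories of projective bundles are constructed in \cite{H2,HaN}. In our situation these concern the whole derived category of $\Proj R$, of which $\sg^\Z\!R$ is a proper component. Finally, Kalck and Pavic \cite{KP} study Fano varieties $X$ in characteristic $0$ for which $\cO_X^\perp$ has a suitable geometric helix. Their examples include all products of projective spaces and quadrics. By Orlov's theorem this gives higher representation infinite algebras for the anticanonical rings of these varieties. This is the case $a=1$, in which there is no root to take.

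\subsection{Results}
Our first result solves the problem for all Gorenstein Segre--Veronese rings. Let $S_1,\ldots,S_r$ be standard graded polynomial rings in $N_1,\ldots,N_r\geq2$ variables. The ring $S_1^{(n_1)}\seg\cdots\seg S_r^{(n_r)}$ is Gorenstein precisely when $N_i=an_i$ for all $i$ and one integer $a$, which is then its Gorenstein parameter \cite{GW}.

\begin{Thm}[=\ref{SV}, \ref{conseq}]\label{iSV}
Let $k$ be any field and let $R=S_1^{(n_1)}\seg\cdots\seg S_r^{(n_r)}$ with $N_i=an_i$. Put $d=\dim R$ and assume that $R$ is not a polynomial ring. There is an explicit graded CM module $C$ such that
\[ T=C\oplus\Omega C(1)\oplus\cdots\oplus\Omega^{a-1}C(a-1) \]
has the following properties.
\begin{enumerate}
\item $T$ is a tilting object of $\sg^\Z\!R$, so we have the diagram \eqref{diagram} for $A=\sEnd^\Z_R(T)$.
\item $A$ is $(d-a-1)$-representation infinite.
\item $U=\sHom^\Z_R(T,\Omega T(1))$ and $P=\sHom^\Z_R(T,C)$ form a strict $a$-th root pair of $\nu_{d-a-1}^{-1}$.
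\item The degree shifts of $C$ form a $(d-1)$-cluster tilting subcategory in each category of the first row of \eqref{diagram}. In particular $C\in\sg R$ is cluster tilting, and it corresponds to $P\in\rC^{(1/a)}_{d-1}(A)$.
\item $\Gamma=\bigoplus_{i\geq0}\sHom_R(C,\Omega^iC)$ is twisted $(d-a)$-Calabi--Yau of Gorenstein parameter $a$, and $\sg^\Z\!R\simeq\qper^\Z\!\Gamma$.
\end{enumerate}
\end{Thm}

For $r=1$ our $T$ is the tilting object of \cite[1.1, 1.2]{H1}. For $N_i=2$ and $n_i=1$ we obtain a positive answer to the question above for every $r$, see \ref{P1}. In these two cases $C$ is a sum of modules of rank one. In general no such choice is possible (\ref{rank}), and we use exterior powers of universal quotient bundles.

We deduce \ref{iSV} from a statement which does not involve polynomial rings or torus actions. Call a Koszul Gorenstein ring {\it admissible} if $\sg^\Z\!R$ has a tilting object $T$ with a linear complete resolution such that $\sHom_R^\Z(T,\Omega^jT(j)[p])=0$ for $j\geq0$ and $p\neq0$. Call it {\it strictly admissible} if $T$ can be chosen to give a strict root pair. The precise definition is \ref{adm}. For a singular admissible ring we have (1) and (2) above, and for a singular strictly admissible ring we have all of (1)--(5).

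\begin{Thm}[=\ref{closure}]\label{iclosure}
Let $R$ and $R'$ be standard graded Gorenstein rings of dimension $\geq2$, with smooth $\Proj$ and with the same Gorenstein parameter $a>0$.
\begin{enumerate}
\item If $R$ is admissible (resp.\ strictly admissible), then so is $R^{(n)}$ for every divisor $n$ of $a$.
\item If $R$ and $R'$ are admissible, then so is $R'\seg R$. It is strictly admissible as soon as one of the two factors is.
\end{enumerate}
\end{Thm}

A polynomial ring is strictly admissible because its singularity category is zero. Thus the existence statement in \ref{iSV} is what \ref{iclosure} gives from the trivial input. Our last result provides further inputs.

\begin{Thm}[=\ref{Grass}]
Let $k$ be algebraically closed of characteristic $0$, and let $R_{c,N}$ be the Pl\"ucker coordinate ring of $\Gr(c,N)$.
\begin{enumerate}
\item For $N\geq4$ the ring $R_{2,N}$ is admissible, and strictly so if $N$ is odd. In particular $\sg^\Z\!R_{2,N}$ is the derived category of an $(N-4)$-representation infinite algebra.
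\item The ring $R_{c,N}^{(n)}$ is admissible for every divisor $n\geq c$ of $N$.
\end{enumerate}
\end{Thm}

The proof in \cite{H1} for Veronese subrings follows syzygies along explicit higher almost split sequences. We instead express the spaces $\sHom^\Z_R(T,\Omega^jT(j)[p])$ through the ideal sheaves of consecutive diagonals in powers of $\Proj R$. This device comes from the work of Inamdar--Mehta \cite{IM} and Bezrukavnikov \cite{Be} on Koszul rings, and \ref{iclosure} is parallel to the stability of Koszulness under the same two operations \cite{BF}. We combine it with Kuznetsov's Lefschetz decompositions and rotation functors \cite{Ku1,Ku2}. Linear modules in singularity categories of Koszul Gorenstein rings were studied by Buchweitz \cite[Appendix]{BEH} and G\'elinas \cite{Ge}.

\section{Admissible rings and strict root pairs}
We work over an arbitrary field $k$, write $D$ for the $k$-dual, and keep the following setting.

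\begin{Assum}\label{ass}
$R$ is a commutative Noetherian graded algebra generated by $R_1$ over $R_0=k$. It is Gorenstein of dimension $d\geq2$, with canonical module $R(-a)$ for some $a\geq1$, and $X=\Proj R$ is smooth over $k$.
\end{Assum}

Then $X$ is integral, $\omega_X=\cO(-a)$, and $\RG(\cO(j))=R_j$ for $j>-a$. By \cite{GW}, the assumption passes to $R^{(n)}$ for $n\mid a$, with parameter $a/n$, and to the Segre product of two rings with the same parameter $a$, again with parameter $a$.

We put $m=d-a-1$, $(-)^\ast=\Hom_R(-,R)$ and $F=(1)[-1]=\Omega(1)$. The Serre functor of $\sg^\Z\!R$ is $\nu=(-a)[d-1]$ (see \cite{IT,HI}), so $F^a=\nu_m^{-1}$. A graded module $Y$ has a {\it linear resolution} if $\Omega^iY$ is generated in degree $i$ for all $i\geq0$, and $R$ is {\it Koszul} if $R_{>0}(1)$ has a linear resolution.

\begin{Def}\label{adm}
A graded CM module $T$, possibly zero, is {\it admissible} if
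\begin{enumerate}
\item[(A1)] $T$ is a tilting object of $\sg^\Z\!R$,
\item[(A2)] $\sHom^\Z_R(T,F^jT[p])=0$ for all $j\geq0$ and $p\neq0$,
\item[(A3)] $T$ and $T^\ast(1)$ have linear resolutions.
\end{enumerate}
It is {\it strict} if moreover $T=\bigoplus_{j=0}^{a-1}\Omega^jC(j)$ for some $C$ with $\sHom_R^\Z(F^jC,C)=0$ for $0<j<a$. The ring $R$ is {\it admissible} (resp.\ {\it strictly admissible}) if it is Koszul and has an admissible (resp.\ a strict admissible) module.
\end{Def}

We recall the remaining terminology. A finite dimensional algebra $A$ is {\it $m$-representation infinite} if $\gldim A\leq m$ and $\nu_m^{-i}A\in\md A$ for all $i\geq0$. A {\it strict $a$-th root pair} of $\nu_m^{-1}$ consists of a bimodule complex $U$ with derived tensor power $U^a\simeq\RHom_A(DA,A)[m]$ and a projective module $P$, such that the objects $P_j=P\lotimes_AU^j$ satisfy $\add A=\add(P_0\oplus\cdots\oplus P_{a-1})$ and $\RHom_A(P_j,P_i)=0$ for $0\leq i<j<a$. A graded algebra $\Gamma$ is {\it twisted $l$-Calabi--Yau of Gorenstein parameter $a$} if it is perfect as a bimodule and $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)[l]$ is $\Gamma(a)$ twisted by an automorphism. We write $\qper^\Z\!\Gamma$ for its graded perfect derived category modulo the complexes with finite dimensional total cohomology.

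The purpose of this section is to draw the consequences of admissibility.

\begin{Thm}\label{conseq}
Let $T\neq0$ be an admissible module and $A=\sEnd_R^\Z(T)$.
\begin{enumerate}
\item $A$ is $m$-representation infinite, and we have the diagram \eqref{diagram}.
\end{enumerate}
Suppose in addition that $T=\bigoplus_{j=0}^{a-1}\Omega^jC(j)$ is strict.
\begin{enumerate}
\setcounter{enumi}{1}
\item $U=\sHom^\Z_R(T,FT)$ and $P=\sHom^\Z_R(T,C)$ form a strict $a$-th root pair of $\nu_m^{-1}$.
\item $\add\{C(i)\mid i\in\Z\}$ is $(d-1)$-cluster tilting in each of $\sg^\Z\!R$, $\sg^{\Z/a\Z}\!R$ and $\sg R$. The equivalences in \eqref{diagram} send $C(i)$ to $P\lotimes_AU^i[i]$.
\item $\Gamma=\bigoplus_{i\geq0}\sHom_R(C,\Omega^iC)$ is twisted $(d-a)$-Calabi--Yau of Gorenstein parameter $a$, and there is an equivalence $\sg^\Z\!R\simeq\qper^\Z\!\Gamma$ sending $C(i)$ to $\Gamma(i)[i]$.
\end{enumerate}
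\end{Thm}

We use Orlov's theorem in the following form. Write $\Db(X)$ for the bounded derived category of coherent sheaves, and put
\[ \sS=\{G\in\Db(X)\mid\RG(G(-j))=0\text{ for }1\leq j\leq a\}. \]
By Serre duality the condition for $j=a$ says $\RHom(G,\cO)=0$. Hence there is a semi-orthogonal decomposition, with no morphisms from right to left,
\begin{equation}\label{sod}
\Db(X)=\langle\cO,\sS,\cO(1),\ldots,\cO(a-1)\rangle.
\end{equation}
Also by Serre duality, $\sS$ is the left orthogonal of $\cO(1-a),\ldots,\cO$.

\begin{Thm}[{\cite[Theorem 16 and its proof]{Or}}]\label{Orlov}
The functor $\sigma\colon\Db(X)\to\sg^\Z\!R$, $G\mapsto\bigoplus_{j\geq0}\RG(G(j))$, restricts to an equivalence $\sS\simeq\sg^\Z\!R$.
\end{Thm}

\begin{proof}[Proof of \ref{conseq}]
In this proof $\Hom$ without a subscript is taken in $\sg^\Z\!R$.

(1) By \ref{Orlov}, $A$ is the endomorphism algebra of a tilting object in a semi-orthogonal component of $\Db(X)$. Such a component is homologically smooth since $X$ is smooth \cite[3.24]{LS}. So $A$ is homologically smooth, and $g=\gldim A$ is finite. By (A2) and $F^a=\nu_m^{-1}$ we have $\nu_m^{-i}A\in\md A$ for $i\geq0$. In particular $\RHom_A(DA,A)$ is concentrated in degree $m$. As $\Ext_A^g(DA,A)\neq0$, we get $g=m$. The diagram is \cite[0.1]{HI}.

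(2) The functor $F$ lifts to the dg enhancement, so it corresponds to the tensor product with $\RHom(T,FT)$, which is $U$ by (A2). Both $U^a$ and $\RHom_A(DA,A)[m]$ are concentrated in degree $0$, and they are isomorphic bimodules since $F^a\simeq\nu_m^{-1}$. The other conditions hold because $P\lotimes_AU^j$ corresponds to $F^jC$.

(3) The second sentence follows from $C(i)=F^iC[i]$. Put $e=d-1$. We have
\begin{equation}\label{degrees}
\Hom(C,C(j)[p])\neq0\quad\Longrightarrow\quad(j\geq0,\ p=-j)\ \text{ or }\ (j\leq-a,\ p=e-a-j).
\end{equation}
Indeed, this is (A2) for $j\geq0$, strictness and (A1) for $-a<j<0$, and Serre duality for $j\leq-a$. So the shifts of $C$ have no extensions in degrees $0<p<e$. Since they generate $\sg^\Z\!R$, \eqref{degrees} also shows that for each object $Y$,
\begin{equation}\label{bounded}
|p-i|\text{ is bounded on the set of pairs }(i,p)\text{ with }\Hom(C(i),Y[p])\neq0.
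\end{equation}
With Serre duality this gives functorial finiteness. Serre duality also identifies the left and right orthogonality conditions in the definition of cluster tilting.

Let $Y\in\sg^\Z\!R$ be indecomposable with $\Hom(C(i),Y[p])=0$ for all $i$ and $0<p<e$. We follow the argument of \cite[1.23]{I2}. By \eqref{degrees} each $B_l=\bigoplus_{i=0}^{a-1}C(la+i)$ is a silting object of $\sg^\Z\!R\simeq\Db(\md A)$. By \cite{KY} it defines a $t$-structure $(\sD_l^{\leq0},\sD_l^{\geq0})$ with cohomology functors $\Hom(B_l,-[p])$, and $\sD_l^{\leq0}$ is the extension closure of the $\add B_l[p]$ with $p\geq0$. By \eqref{degrees} we have $B_{l+1}\in\sD_l^{\leq0}$, hence $\sD_l^{\leq0}(a)\subset\sD_l^{\leq0}$.

By \eqref{bounded} there is a largest $l$ such that $\Hom(B_l,Y[p])\neq0$ for some $p\leq0$. Then $\Hom(B_{l+1},Y[p])=0$ for $p<e$, and Serre duality gives $\Hom(Y,B_l[q])=0$ for $q>0$. Take the truncation triangle $Y'\to Y\to Y''\to Y'[1]$ with $0\neq Y'\in\sD_l^{\leq0}$. Our hypothesis gives $Y''\in\sD_l^{\geq e}$, so
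\[ \Hom(Y'',Y'[1])=D\Hom(Y'(a)[1-e],Y'')=0. \]
Therefore $Y=Y'$, and there is a triangle $B\to Y\to Z$ with $B\in\add B_l$ and $Z\in\sD_l^{\leq-1}$. Its second map is zero, so $Y\in\add B_l$. This proves the assertion for $\sg^\Z\!R$.

We pass to $\sg R$ as in \cite{I1}. Put $W=R\oplus C$ and $\Lambda=\End_R(W)$. A second syzygy of a finitely generated graded $\Lambda$-module has the form $\Hom_R(W,Z_2)$ with $Z_2$ of depth $\geq2$. Right approximations by shifts of $W$ give exact sequences $0\to Z_{i+1}\to W_i\to Z_i\to0$. By induction on $i\leq d$, the module $Z_i$ has depth $\geq i$ and $\Ext^p_R(W,Z_i)=0$ for $1\leq p\leq i-2$. By the graded case $\Hom_R(W,Z_d)$ is projective. Since $\Lambda$ is non-negatively graded, its global dimension equals its graded global dimension \cite{NV}, which is thus at most $d$.

Now let $Y$ be any CM module with $\Ext_R^p(W,Y)=0$ for $0<p<e$. The part $0\to Y\to Q^0\to\cdots\to Q^{d-1}$ of a complete projective resolution stays exact under $\Hom_R(W,-)$. So $\Hom_R(W,Y)$ is a $d$-th syzygy, hence projective, and $Y\in\add W$. Finally, a $\Z/a\Z$-graded module $Y$ is a summand of $\bigoplus_{i\in\Z/a\Z}Y(i)$, which is an additive functor of the underlying ungraded module. So the $\Z/a\Z$-graded case follows from the ungraded one.

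(4) We argue as in \cite[4.10]{H1}. By \eqref{degrees} we have $\Gamma=\bigoplus_{i\geq0}\Hom(C,F^iC)$, and its $a$-th quasi-Veronese algebra is $\bigoplus_{i\geq0}\Hom(T,F^{ai}T)$. This is the $(m+1)$-preprojective algebra of $A$, which by (1) is $(m+1)$-Calabi--Yau of Gorenstein parameter $1$ \cite{Ke,HIO}. By \cite[4.9]{H1}, a locally finite non-negatively graded algebra is twisted $l$-Calabi--Yau of parameter $a$ if its $a$-th quasi-Veronese algebra is so of parameter $1$. This proves the first claim. The equivalence $\qper^\Z\!\Gamma\simeq\Db(\md A)$ of \cite[4.12]{MM}, \cite[4.9]{H4} sends $\Gamma$ to $P$ and the shift $(1)$ to $-\lotimes_AU$, which proves the second.
\end{proof}

\section{Koszul sequences of vector bundles}
In this section we translate admissibility into a condition on $X$ which behaves well under products and under change of polarization.

\subsection{Koszul sequences}
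Let $I_\Delta$ be the ideal sheaf of the diagonal of $X\times X$. Let $I_i$ be its pull-back to $X^{p+1}$ along the projection to the factors $i-1$ and $i$, where the factors are numbered $0,\ldots,p$. For $E_0,\ldots,E_p\in\Db(X)$ put
\[ K(E_0,\ldots,E_p)=\RG\bigl(X^{p+1},(E_0\boxtimes\cdots\boxtimes E_p)\lotimes I_1\lotimes\cdots\lotimes I_p\bigr). \]
This is additive in each entry and is unchanged if the sequence is reversed. The exact sequence $0\to I_\Delta\to\cO\to\cO_\Delta\to0$ at the $i$-th place gives a triangle
\begin{equation}\label{cut}
K(E_0,\ldots,E_p)\to K(E_0,\ldots,E_{i-1})\otimes K(E_i,\ldots,E_p)\to K(E_0,\ldots,E_{i-1}\lotimes E_i,\ldots,E_p).
\end{equation}
By induction on $p$, the complex $K$ of a sequence of vector bundles has no cohomology in negative degrees.

\begin{Def}
A sequence $(E_0,\ldots,E_p)$ of vector bundles is {\it Koszul} if $K(E_i,\ldots,E_j)$ is concentrated in degree $0$ for all $0\leq i\leq j\leq p$.
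\end{Def}

Every interval of a Koszul sequence is Koszul. By {\it merging} we mean replacing two adjacent entries by their tensor product.

\begin{Lem}\label{kos}
\begin{enumerate}
\item\label{merge} A sequence obtained from a Koszul sequence by merging is Koszul.
\item\label{box} If $(E'_0,\ldots,E'_p)$ is Koszul on $X'$ and $(E_0,\ldots,E_p)$ is Koszul on $X$, then $(E'_0\boxtimes E_0,\ldots,E'_p\boxtimes E_p)$ is Koszul on $X'\times X$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Consider an interval containing the merged entry. Its complex $K$ is the third term of a triangle \eqref{cut} whose first two terms lie in degree $0$. So it has no cohomology in positive degrees, and we know it has none in negative degrees.

(2) It is enough to treat the whole sequence. On $(X')^2\times X^2$ there is an exact sequence
\[ 0\to I_{\Delta_{X'}}\boxtimes\cO_{X^2}\to I_{\Delta_{X'\times X}}\to\cO_{\Delta_{X'}}\boxtimes I_{\Delta_X}\to0. \]
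Using it at each of the $p$ places, we write $K(E'_0\boxtimes E_0,\ldots,E'_p\boxtimes E_p)$ as an iterated extension of complexes $K_J$, where $J\subset\{1,\ldots,p\}$ is the set of places at which we take the quotient. Merge $(E'_0,\ldots,E'_p)$ at the places in $J$, and cut $(E_0,\ldots,E_p)$ into intervals at the places outside $J$. By the K\"unneth formula, $K_J$ is the tensor product of the complexes $K$ of the merged sequence and of these intervals. By (1) each factor lies in degree $0$.
\end{proof}

\subsection{Linear bundles}
Let $\sM$ be the integral functor on $\Db(X)$ with kernel $I_\Delta$, and put $\Phi G=(\sM G)(1)$. We have functorial triangles
\begin{equation}\label{M}
\sM G\to\RG(G)\otimes\cO\to G\to\sM G[1].
\end{equation}
In particular $\RG(\sM G)=0$ and $\Phi\cO=0$. Up to a shift and conjugation by the twist, $\Phi$ is a rotation functor in the sense of \cite{Ku2}.

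Put $L=\cO(1)$, and write $L^{[j]}$ for a string of $j\geq0$ entries equal to $L$. Pushing forward along the last factor gives $K(E_0,\ldots,E_p)=K(E_0,\ldots,E_{p-1}\lotimes\sM E_p)$. Hence for a vector bundle $E$ and $j\geq0$,
\begin{equation}\label{KPhi}
K(L^{[j]},G)=\RG(\Phi^jG),\qquad K(E^\vee(1),L^{[j]},G)=\RHom(E,\Phi^{j+1}G).
\end{equation}

\begin{Def}
A vector bundle $G$ is {\it $\Phi$-acyclic} if $\RG(\Phi^jG)$ is concentrated in degree $0$ for all $j\geq0$. A vector bundle $E$ is {\it linear} (with respect to $L$) if $(E^\vee(1),L^{[j]},E)$ is Koszul for all $j\geq0$.
\end{Def}

\begin{Lem}\label{lin}
\begin{enumerate}
\item\label{crit} $E$ is linear if and only if $L$, $E$ and $E^\vee(1)$ are $\Phi$-acyclic and $\RHom(E,\Phi^jE)$ is concentrated in degree $0$ for all $j\geq1$.
\item\label{addO} If $E$ is linear, then so is every direct summand of $\cO\oplus E$.
\item\label{linbox} A linear bundle is also linear with respect to $L^n$ for $n\geq1$. An external tensor product of linear bundles is linear with respect to the external tensor product of the polarizations.
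\end{enumerate}
\end{Lem}
\begin{proof}
For (1), list the intervals of the defining sequences and use \eqref{KPhi} and reversal. Then (2) follows from $\Phi\cO=0$. Part (3) follows from \ref{kos}.
\end{proof}

We write $H^0_{\geq0}(G)=\bigoplus_{j\geq0}H^0(G(j))$ and $H^0_\ast(G)=\bigoplus_{j\in\Z}H^0(G(j))$.

\begin{Lem}\label{acyc}
Let $G$ be a vector bundle.
\begin{enumerate}
\item\label{res} $G$ is $\Phi$-acyclic if and only if $H^{>0}(G(j))=0$ for $j\geq0$ and $H^0_{\geq0}(G)$ has a linear resolution. In this case $\Phi G$ is a $\Phi$-acyclic vector bundle and $H^0_{\geq0}(\Phi G)=\Omega H^0_{\geq0}(G)(1)$.
\item\label{dual} If $G$ and $G^\vee(1)$ are $\Phi$-acyclic and $\RHom(G,\cO)=0$, then $(\Phi G)^\vee(1)$ is $\Phi$-acyclic.
\end{enumerate}
In particular $R$ is Koszul if and only if $L$ is $\Phi$-acyclic.
\end{Lem}
\begin{proof}
(1) Consider the condition
\begin{itemize}
\item[$(\ast)$] $H^{>0}(G(j))=0$ for $j\geq0$, and $H^0_{\geq0}(G)$ is generated in degree $0$.
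\end{itemize}
If it holds, then $G$ is globally generated. By \eqref{M}, $\Phi G$ is then a vector bundle with $H^{>0}(\Phi G(j))=0$ for $j\geq0$ and $H^0_{\geq0}(\Phi G)=\Omega H^0_{\geq0}(G)(1)$. Iterating, we get the ``if'' part. For the rest it suffices to show that $\Phi$-acyclicity implies $(\ast)$. For $i,j\geq0$ we have a triangle
\[ \RG(\Phi^{i+1}G(j))\to\RG(\Phi^iG)\otimes R_{j+1}\to\RG(\Phi^iG(j+1)). \]
By induction on $j$, no $\RG(\Phi^iG(j))$ has cohomology in positive degrees. The triangle for $i=0$ then shows that $H^0(G)\otimes R_{j+1}\to H^0(G(j+1))$ is surjective.

(2) Dualizing \eqref{M} gives an exact sequence $0\to G^\vee\to DH^0(G)\otimes\cO\to(\Phi G)^\vee(1)\to0$. Since $\RG(G^\vee)=0$, we have $\RG((\Phi G)^\vee(1))=DH^0(G)$, and the surjection is the evaluation map. Thus $\Phi((\Phi G)^\vee(1))=G^\vee(1)$, which is $\Phi$-acyclic.
\end{proof}

\begin{Lem}\label{rot}
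$\Phi$ restricts to an autoequivalence of $\sS$, which corresponds to $F$ under $\sigma$.
\end{Lem}
\begin{proof}
Let $G\in\sS$. Then $\RG(\sM G(1-j))$ vanishes for $j=1$, and also for $2\leq j\leq a$ by \eqref{M}. So $\Phi G\in\sS$. Since $\sigma\cO=0$ we have $\sigma(\sM G)\simeq\sigma G[-1]$, and since $\RG(\sM G)=0$ we have $\sigma(\Phi G)\simeq\sigma(\sM G)(1)$. Both isomorphisms are natural in $G$.
\end{proof}

\begin{Prop}\label{dict}
$R$ is admissible if and only if $\sS$ has a tilting object $\cT$ which is a linear vector bundle. In this case $T=H^0_\ast(\cT)$ is an admissible module. It is strict if and only if $\cT=\bigoplus_{j=0}^{a-1}\Phi^j\cC$ with $\Hom(\Phi^j\cC,\cC)=0$ for $0<j<a$, and then we can take $C=H^0_\ast(\cC)$.
\end{Prop}
\begin{proof}
Let $\cT$ be given. Then $R$ is Koszul by \ref{lin}(\ref{crit}) and \ref{acyc}. As $\cT(-1)$ and $\cT^\vee$ have no sections, neither do their negative twists. Hence $T=H^0_{\geq0}(\cT)=\sigma\cT$ and $T^\ast(1)=H^0_{\geq0}(\cT^\vee(1))$, and both have linear resolutions by \ref{acyc}. For $0<i<d-1$ the group $H^i(\cT(j))$ vanishes for $j\geq0$ by \ref{acyc}, for $-a\leq j<0$ because $\cT\in\sS$, and for $j<-a$ by Serre duality and \ref{acyc} applied to $\cT^\vee(1)$. So $T$ is CM. Conditions (A1) and (A2) follow from \ref{Orlov}, \ref{lin}(\ref{crit}) and \ref{rot}.

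Conversely, let $R$ be Koszul and $T$ admissible. The associated sheaf $\cT$ is a vector bundle without intermediate cohomology, with $H^0_\ast(\cT)=T$ and $H^{d-1}(\cT(j))=D(T^\ast)_{-a-j}$. By (A3), $T$ lives in degrees $\geq0$ and $T^\ast$ in degrees $\geq1$. So $\cT\in\sS$, $\sigma\cT=T$, and $\cT$ is $\Phi$-acyclic by \ref{acyc}. Since (A3) is symmetric in $T$ and $T^\ast(1)$, the bundle $\cT^\vee(1)$ is $\Phi$-acyclic too. Thus $\cT$ is tilting by (A1) and linear by (A2). The assertion on strictness follows from \ref{acyc}(\ref{res}) and \ref{rot}.
\end{proof}

\section{Veronese subrings and Segre products}
This section is devoted to the following result.

\begin{Thm}\label{closure}
Let $R$ and $R'$ satisfy \ref{ass} with the same parameter $a$.
\begin{enumerate}
\item If $R$ is admissible (resp.\ strictly admissible), then so is $R^{(n)}$ for every $n\mid a$.
\item If $R'$ is admissible and $R$ is admissible (resp.\ strictly admissible), then $R'\seg R$ is admissible (resp.\ strictly admissible).
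\end{enumerate}
\end{Thm}

\subsection{Lefschetz sequences}
The functor $\Phi$ changes under both operations. We therefore encode tilting objects by Lefschetz decompositions, which involve only twists.

\begin{Def}\label{Lef}
Let $\cC_0,\ldots,\cC_{a-1}$ be vector bundles, each a direct summand of the previous one, and put $\cW_j=\cO\oplus\cC_j$. We call $(\cC_j)$ a {\it Lefschetz sequence} if
\begin{enumerate}
\item[(L1)] $\cC_0$ is linear, $\Ext^{>0}(\cC_0,\cC_0)=0$ and $\RHom(\cC_0,\cO)=0$,
\item[(L2)] $\RHom(\cW_j(j),\cW_i(i))=0$ for $0\leq i<j<a$,
\item[(L3)] $\cW_0,\cW_1(1),\ldots,\cW_{a-1}(a-1)$ generate $\Db(X)$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{LefT}
\begin{enumerate}
\item If $(\cC_j)$ is a Lefschetz sequence, then $\cT=\bigoplus_{j=0}^{a-1}\Phi^j\cC_j$ is a linear tilting bundle of $\sS$. So $R$ is admissible, and it is strictly admissible if the sequence is constant.
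\item If $\cT$ is a linear tilting bundle of $\sS$, then $(\cT,0,\ldots,0)$ is a Lefschetz sequence. If $\cT=\bigoplus_{j=0}^{a-1}\Phi^j\cC$ is strict, then $(\cC,\ldots,\cC)$ is a Lefschetz sequence.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{M} and induction, there is a morphism $G(j)[-j]\to\Phi^jG$ whose cone lies in $\thick(\cO(1),\ldots,\cO(j))$. Therefore
\begin{gather}
\thick(\cO(1),\ldots,\cO(j),\Phi^jG)=\thick(\cO(1),\ldots,\cO(j),G(j)),\label{gen}\\
\RHom(\Phi^jG,G')=\RHom(G(j),G')[j]\quad\text{for }G'\in\sS,\ 0\leq j\leq a.\label{orth}
\end{gather}

(1) By (L1) and (L2) we have $\cC_0\in\sS$, hence $\cT\in\sS$. By (L3) and \eqref{gen}, the objects $\cT,\cO,\ldots,\cO(a-1)$ generate $\Db(X)$. Projecting to the component $\sS$ of \eqref{sod}, we see that $\cT$ generates $\sS$. By \ref{acyc}, $\cT$ is a vector bundle, and $\cT$ and $\cT^\vee(1)$ are $\Phi$-acyclic.

By \ref{lin}(\ref{crit}) it remains to show that $\RHom(\Phi^i\cC_i,\Phi^{j+l}\cC_j)$ lies in degree $0$ for all $i,j$ and all $l\geq0$. We use \ref{rot}. If $j+l\geq i$, this complex is a summand of $\RHom(\cC_0,\Phi^{j+l-i}\cC_0)$, which lies in degree $0$ by (L1). Otherwise put $s=i-j-l$, so that $1\leq s\leq i$. By \eqref{orth} the complex is $\RHom(\cC_i(s),\cC_j)[s]$. This is a summand of $\RHom(\cC_s(s),\cC_0)[s]$, which is zero by (L2). The last vanishing also gives strictness for a constant sequence.

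(2) In both cases (L1) is clear, and (L3) follows from \eqref{sod} and \eqref{gen}. For $G\in\sS$ and $0<s<a$, the complexes $\RHom(\cO(s),\cO)$ and $\RHom(\cO(s),G)$ vanish, and so does $\RHom(G(s),\cO)$ by Serre duality. In the strict case $\RHom(\cC(s),\cC)=0$ by \eqref{orth}. This gives (L2).
\end{proof}

\subsection{Linear tilting bundles on the whole variety}
For Segre products we have to extend a linear tilting bundle from $\sS$ to $\Db(X)$. We cannot simply add $\cO,\ldots,\cO(a-1)$, because $\cO(j)^\vee(1)$ is not globally generated for $j\geq2$. We add the $\Phi$-orbit of $L$ instead.

\begin{Prop}\label{full}
Let $\cT$ be a linear tilting bundle of $\sS$, and put $E_+=\cT\oplus\bigoplus_{i=0}^{a-2}\Phi^iL$. Then $E=\cO\oplus E_+$ is a linear tilting bundle of $\Db(X)$, and $\RHom(E_+,\cO)=0$.
\end{Prop}
\begin{proof}
Put $L_q=\Phi^qL$ for $q\geq0$. These are $\Phi$-acyclic vector bundles. By \eqref{gen}, $L_0,\ldots,L_{a-2}$ generate $\thick(\cO(1),\ldots,\cO(a-1))$. So $E$ generates $\Db(X)$ and $\RHom(E_+,\cO)=0$. Starting from $L_0^\vee(1)=\cO$, we see from \ref{acyc}(\ref{dual}) that $L_i^\vee(1)$ is $\Phi$-acyclic for $i\leq a-2$. Thus $E$ and $E^\vee(1)$ are $\Phi$-acyclic.

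It remains to show that $\RHom(E,\Phi^jE)$ lies in degree $0$ for all $j\geq0$. The summands with source $\cO$ do so by $\Phi$-acyclicity. Those with source $E_+$ and target $\Phi^j\cO$ vanish. The complexes $\RHom(\cT,\Phi^j\cT)$ and $\RHom(\cT,L_q)=K(\cT^\vee(1),L^{[q]})$ lie in degree $0$ by the assumption on $\cT$. For $i\leq a-2$ we have $\RHom(L_i,\Phi^j\cT)=0$ since $\Phi^j\cT\in\sS$.

We are left with $\RHom(L_i,L_q)$ for $0\leq i\leq a-2$ and $q\geq0$. By \eqref{M}, $L_i$ is an iterated extension of the objects $\cO(t+1)[-t]$ with $0\leq t\leq i$. So it is enough to consider
\[ H(q,t)=\RHom(\cO(t+1)[-t],L_q)=\RG(L_q(-t-1))[t],\qquad0\leq t\leq a-2. \]
For $t\geq1$ we have $\RG(\cO(-t))=0$. Hence $H(0,t)=0$, and \eqref{M} gives $H(q,t)=H(q-1,t-1)$ for $q\geq1$. Moreover $H(0,0)=k$, and $H(q,0)=\RG(\sM L_{q-1})=0$ for $q\geq1$. Therefore $H(q,t)$ is $k$ if $q=t$ and is zero otherwise.
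\end{proof}

The next construction is the usual product of a Lefschetz decomposition with a variety, as in the tensor product of root pairs in \cite{H2}. What matters here is that it preserves linearity.

\begin{Prop}\label{prod}
Let $R$ and $R'$ satisfy \ref{ass} with the same $a$. Let $E=\cO\oplus E_+$ be a linear tilting bundle on $X'=\Proj R'$ with $\RHom(E_+,\cO)=0$, and let $(\cC_j)$ be a Lefschetz sequence on $X$. Then the bundles $\widetilde\cC_j=(E_+\boxtimes\cO)\oplus(E\boxtimes\cC_j)$ form a Lefschetz sequence on $X'\times X=\Proj(R'\seg R)$.
\end{Prop}
\begin{proof}
We have $\cO\oplus\widetilde\cC_j=E\boxtimes\cW_j$, so $\widetilde\cC_0$ is linear by \ref{lin}(\ref{addO})(\ref{linbox}). By (L1) we have $\Ext^{>0}(\cW_0,\cW_0)=0$. The rest of (L1), and (L2), now follow from the K\"unneth formula. The $j$-th twist of $E\boxtimes\cW_j$ is $E(j)\boxtimes\cW_j(j)$. As each $E(j)$ generates $\Db(X')$, we get (L3).
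\end{proof}

\subsection{Proof of \ref{closure}}
\begin{proof}[Proof of \ref{closure}]
By \ref{dict} and \ref{LefT}(2), we have a linear tilting bundle $\cT$ of $\sS$ and a Lefschetz sequence $(\cC_j)$ on $X$. We take $(\cT,0,\ldots,0)$ in the admissible case, and $(\cC,\ldots,\cC)$ with $\cT=\bigoplus_{j<a}\Phi^j\cC$ in the strict case.

(1) Put $b=a/n$ and $H=\cO(1)\oplus\cdots\oplus\cO(n-1)$. Define a sequence $(\cC'_i)_{0\leq i<b}$ in the two cases as
\begin{equation}\label{verseq}
(\cT\oplus H,H,\ldots,H),\qquad\text{respectively}\qquad\cC'_0=\cdots=\cC'_{b-1}=H\oplus\bigoplus_{j=0}^{n-1}\Phi^j\cC.
\end{equation}
By \ref{LefT}(1) it suffices to prove that this is a Lefschetz sequence for the polarization $L^n$. All twists, and $\Phi$, still refer to $L$.

In both cases $\cC'_0$ is a summand of $\cT\oplus H$, so we check (L1) for this bundle. Let $G,G'\in\{\cT,\cO(1),\ldots,\cO(n-1)\}$. The bundle $G^\vee(n)$ is $\cT^\vee(1)\otimes L^{n-1}$ or a positive power of $L$, and $G'$ is $\cT$ or a positive power of $L$. So $(G^\vee(n),L^n,\ldots,L^n,G')$ is obtained by repeated merging from an interval of some $(\cT^\vee(1),L^{[j]},\cT)$. It is Koszul by \ref{kos}(\ref{merge}), hence $\cT\oplus H$ is linear with respect to $L^n$. By \eqref{sod} we have $\RHom(\cT\oplus H,\cO)=0$ and $\RHom(H,\cT)=0$. We have $\Ext^{>0}(H,H)=0$ since $n\leq a$, and $\Ext^{>0}(\cT,H)=0$ by \ref{acyc} applied to $\cT^\vee(1)$. This proves (L1).

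In both cases, using \eqref{gen} in the second one, we have
\[ \thick\bigl((\cO\oplus\cC'_i)(in)\bigr)=\thick\{\cW_j(j)\mid in\leq j<(i+1)n\}. \]
So (L2) and (L3) for $(\cC'_i)$ follow from the same conditions for $(\cC_j)$.

(2) Apply \ref{dict} and \ref{full} to $R'$ to obtain $E$. Then \ref{prod} gives a Lefschetz sequence on $X'\times X$, which is constant if $(\cC_j)$ is. We conclude by \ref{LefT}(1).
\end{proof}

\section{Products of projective spaces}
We now make the construction explicit for polynomial rings. Let $a,n_1,\ldots,n_r\geq1$ with $N_i=an_i\geq2$, let $S_i$ be the polynomial ring in $N_i$ variables over $k$, and put
\[ R=S_1^{(n_1)}\seg\cdots\seg S_r^{(n_r)}. \]
Then $X=\PP^{N_1-1}\times\cdots\times\PP^{N_r-1}$, $L=\cO(n_1,\ldots,n_r)$ and $d=1+\sum_i(N_i-1)$. Let $\cQ_i=\cO^{N_i}/\cO(-1)$ be the universal quotient bundle on the $i$-th factor. Define
\[ \cC=\bigoplus\Wedge^{p_1}\cQ_1\boxtimes\cdots\boxtimes\Wedge^{p_{r-1}}\cQ_{r-1}\boxtimes\cO(s),\qquad C=\bigoplus_{j\geq0}H^0(X,\cC\otimes L^j), \]
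where the first sum runs over all $(p_1,\ldots,p_{r-1},s)\neq0$ with $0\leq p_i<N_i$ and $0\leq s<n_r$.

\begin{Thm}\label{SV}
The module $T=\bigoplus_{j=0}^{a-1}\Omega^jC(j)$ is admissible and strict. Consequently, unless $R$ is a polynomial ring, all conclusions of \ref{conseq} hold for $T$.
\end{Thm}
\begin{proof}
Consider first a polynomial ring in $N\geq2$ variables. It is Koszul with parameter $N$, and $\sS=0$. So it is strictly admissible with $\cT=0$. On $\PP^{N-1}$ we have exact sequences
\[ 0\to(\Wedge^{p-1}\cQ)(-1)\to\Wedge^p(\cO^N)\to\Wedge^p\cQ\to0,\qquad1\leq p\leq N-1. \]
By induction on $p$ the left term lies in $\thick(\cO(-1),\ldots,\cO(-p))$, so it has no cohomology. Hence $\Phi(\Wedge^p\cQ)=\Wedge^{p-1}\cQ$. As $\cO(1)=\Wedge^{N-1}\cQ$, the linear tilting bundle of \ref{full} is $\Wedge\cQ=\bigoplus_{p=0}^{N-1}\Wedge^p\cQ$.

By \eqref{verseq}, the constant sequence $\cO(1)\oplus\cdots\oplus\cO(n_r-1)$ is a Lefschetz sequence for $S_r^{(n_r)}$. For $r=1$ this is $(\cC,\ldots,\cC)$. For $r\geq2$, the tilting bundle $E=\Wedge\cQ_1\boxtimes\cdots\boxtimes\Wedge\cQ_{r-1}$ is linear with respect to $\cO(n_1,\ldots,n_{r-1})$ by \ref{lin}(\ref{linbox}). By the K\"unneth formula it has the form $\cO\oplus E_+$ with $\RHom(E_+,\cO)=0$. So \ref{prod} shows that $(\cC,\ldots,\cC)$ is a Lefschetz sequence for $R$ in this case too. The assertion follows from \ref{LefT}(1) and \ref{dict}.
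\end{proof}

For $r=1$ we have $R\oplus C=S_1$, and we recover the tilting object of \cite[4.1]{H1}. For $a=2$ and $n_i=1$ we have $\cQ_i=\cO(1)$, which gives the answer to the question in \cite[Section 5]{H1}. As there, we write $M_v=H^0_\ast(\cO(v))$ for $v\in\Z^r$.

\begin{Cor}\label{P1}
Let $R$ be the Segre product of $r\geq2$ copies of $k[x,y]$, and let $C$ be the sum of the $M_v$ over all non-zero $v\in\{0,1\}^r$ with $v_r=0$. Then $C\oplus\Omega C(1)$ is a tilting object of $\sg^\Z\!R$. Its endomorphism algebra $A$ is $(r-2)$-representation infinite and has a strict square root pair $(U,P)$ of $\nu_{r-2}^{-1}$. The equivalence $\sg R\simeq\rC_r^{(1/2)}(A)$ sends the $r$-cluster tilting object $C$ to $P$.
\end{Cor}

\begin{Rem}\label{rank}
Summands of higher rank cannot be avoided. Let $n_i=1$ for all $i$, and let $a,r\geq3$. Suppose that $T=\bigoplus_{j<a}F^jC$ satisfies (A1), (A2) and the vanishing in the definition of strictness. Since $K_0(\sS)$ has rank $a^r-a$, the module $C$ has $a^{r-1}-1$ non-isomorphic non-free indecomposable summands. By \eqref{degrees}, $\sEnd_R(C)$ lies in degree $0$, so no two of them are degree shifts of each other.

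A summand of rank one is some $M_v$, and the non-zero maps $M_v\to M_v(1)$ must factor through free modules. This requires an integer $j$ with $\max_iv_i\leq j\leq\min_iv_i+1$. So, up to degree shift, $v$ is a non-constant vector in $\{0,1\}^r$. There are only $2^r-2<a^{r-1}-1$ of these.
\end{Rem}

\begin{Ex}
Let $X=\PP^2\times\PP^2$ and $L=\cO(1,1)$, so that $d=5$, $a=3$ and $A$ is hereditary; compare \cite{H3}. Put $x_j=\Phi^j(\cQ\boxtimes\cO)$ and $y_j=\Phi^j\cO(1,0)$. Then $x_1=\cO(0,1)$, $x_2=\cO(1)\boxtimes\cQ$, $y_1=\cQ\boxtimes\cO(1)$, and $y_2$ has rank $7$. Computing the morphism spaces by the K\"unneth formula and \eqref{cut}, we find that $A$ is the path algebra of the following quiver with triple arrows.
\[ \xymatrix@R=6mm{
x_0\ar@3[r]\ar@3[d]&y_0\ar@3[r]&x_2\ar@3[d]\\
y_1&x_1\ar@3[l]\ar@3[r]&y_2 } \]
The cube root of $\tau^{-1}$ raises the indices by one, and $P$ is the sum of the projective modules at $x_0$ and $y_0$.
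\end{Ex}

\section{Grassmannians and quadrics}
In this section $k$ is algebraically closed of characteristic $0$. Let $X=\Gr(c,N)$ with $0<c<N$, and let $0\to\cU\to\cO^N\to\cQ\to0$ be the tautological sequence, where $\cU$ has rank $c$. The Pl\"ucker ring $R_{c,N}$ satisfies \ref{ass} with $L=\det\cQ$, $d=c(N-c)+1$ and $a=N$.

\begin{Thm}\label{Grass}
\begin{enumerate}
\item For $N\geq4$ the ring $R_{2,N}$ is admissible. It is strictly admissible if $N$ is odd.
\item If $n\mid N$ and $n\geq c$, then $R_{c,N}^{(n)}$ is admissible.
\end{enumerate}
\end{Thm}

We write $\Sigma^\lambda$ for Schur functors and use two classical results.
\begin{itemize}
\item (Bott, see \cite[Section 4.1]{We}) Let $\lambda\in\Z^c$ and $\mu\in\Z^{N-c}$ be non-increasing, and put $w=(\lambda,\mu)-(1,\ldots,N)$. If $w$ has a repeated entry, then $\Sigma^\lambda\cU^\vee\otimes\Sigma^\mu\cQ^\vee$ has no cohomology. Otherwise its cohomology is non-zero and lies in degree $\#\{i<j\mid w_i<w_j\}$. It is one-dimensional if the entries of $w$ are $N$ consecutive integers.
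\item (Kapranov \cite{Ka}) The bundles $\Sigma^\alpha\cQ$ with $c\geq\alpha_1\geq\cdots\geq\alpha_{N-c}\geq0$ form a full strong exceptional collection starting with $\cO$.
\end{itemize}

Let $\sP$ be the additive closure of the tensor products of copies of $\cQ$ and $\cU^\vee$. It contains $L$, all $\Sigma^\alpha\cQ$ for partitions $\alpha$, and the bundles $\cU(1)=\Wedge^{c-1}\cU^\vee$ and $\cQ^\vee(1)=\Wedge^{N-c-1}\cQ$. The next lemma is in the spirit of \cite{IM,Be}; we give a direct proof.

\begin{Lem}\label{Bott}
For $G,G'\in\sP$ and $j\geq0$, the sequence $(G,L^{[j]},G')$ is Koszul.
\end{Lem}
\begin{proof}
Put $Z=\cU\oplus\cQ^\vee$. We first show that $H^i(Z^{\otimes p})=0$ for $i\geq p\geq1$. The bundle $Z^{\otimes p}$ is a sum of bundles $\Sigma^\beta\cU\otimes\Sigma^\gamma\cQ^\vee$ for partitions with $|\beta|+|\gamma|=p$. By Bott's theorem, such a bundle can have cohomology only in degree
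\[ \ell=\#\{(i,j)\mid1\leq i\leq c,\ 1\leq j\leq N-c,\ \beta_i+\gamma_j\geq i+j\}. \]
Each pair counted here satisfies $j<\beta_i$ or $i\leq\gamma_j$. If $\beta\neq0$, there are fewer than $|\beta|$ pairs of the first kind and at most $|\gamma|$ of the second, so $\ell<p$. The case $\gamma\neq0$ is symmetric.

Let $\sA$ be the smallest full subcategory of $\Db(X)$ which is closed under extensions, summands and $[1]$, and contains $Z^{\otimes p}[p]$ for all $p\geq0$. Define $\sJ$ in the same way from $\cO[1]$ and the $Z^{\otimes p}[p]$ with $p\geq1$. Each of the following can be checked on these generators.
\begin{enumerate}
\item[(i)] $\sA\lotimes\sA\subset\sA$ and $\sA\lotimes\sJ\subset\sJ$. The tautological sequence and its dual show $\cQ,\cU^\vee\in\sA$, hence $\sP\subset\sA$.
\item[(ii)] $\RG(\sA)$ lies in degrees $\leq0$ and $\RG(\sJ)$ in degrees $\leq-1$, by the first paragraph.
\item[(iii)] $\sJ(1)[-1]\subset\sA$, by (i) and because $L$ and $Z(1)$ belong to $\sP$.
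\item[(iv)] $\sM(\sA)[1]\subset\sJ$. Indeed $\sM\cO=0$, and for $Y\in\sJ$ both ends of the triangle $Y\to\sM Y[1]\to\RG(Y)\otimes\cO[1]$ lie in $\sJ$ by (ii).
\end{enumerate}
By (iii) and (iv), $\Phi$ preserves $\sA$. Hence $G\otimes\sM\Phi^jG'\in\sJ[-1]$. By (ii), the complex $K(G,L^{[j]},G')=\RG(G\otimes\sM\Phi^jG')$ lies in degrees $\leq0$, so in degree $0$. Every other interval has the same form or is a single bundle in $\sP$, and the latter case is covered by (ii).
\end{proof}

\begin{proof}[Proof of \ref{Grass}]
(1) Put $h=\lfloor N/2\rfloor$. For $0\leq j<N$ let $h_j=h-1$ if $N$ is even and $j\geq h$, and $h_j=h$ otherwise. Put $\sB_j=\thick\{\operatorname{Sym}^l\cU\mid0\leq l<h_j\}$. Kuznetsov \cite[Theorem 4.1]{Ku1} proved that $\Db(X)=\langle\sB_0^\vee,\sB_1^\vee(1),\ldots,\sB_{N-1}^\vee(N-1)\rangle$. Dualize this decomposition. If $N$ is even, move the first $h$ components to the right end by tensoring them with $\omega_X^{-1}$. After a twist we obtain, for either parity,
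\[ \Db(X)=\langle\sB_0,\sB_1(1),\ldots,\sB_{N-1}(N-1)\rangle. \]
Put $\cC_j=\bigoplus_{0<l<h_j}\Wedge^l\cQ$. The exact sequences
\[ 0\to\operatorname{Sym}^l\cU\to\operatorname{Sym}^{l-1}\cU\otimes\cO^N\to\cdots\to\Wedge^l(\cO^N)\to\Wedge^l\cQ\to0 \]
show that $\sB_j=\thick(\cO\oplus\cC_j)$. This gives (L2) and (L3). Since $(\Wedge^l\cQ)^\vee(1)=\Wedge^{N-2-l}\cQ$, the bundle $\cC_0$ is linear by \ref{Bott}. The rest of (L1) follows from Kapranov's theorem. The sequence is constant for odd $N$, so \ref{LefT}(1) gives both assertions.

(2) Let $E$ be the sum of Kapranov's bundles. Since $n\geq c$, we have $(\Sigma^\alpha\cQ)^\vee(n)\in\sP$ for each of them. So $E$ is linear with respect to $L^n$ by \ref{Bott} and \ref{kos}(\ref{merge}). By \ref{dict} it is enough to show that the category $\sS$ of $R_{c,N}^{(n)}$ is generated by a summand of $E$. By Serre duality, $\sS$ is the left orthogonal of the bundles $\cO(t-N)$ for $t=n,2n,\ldots,N$.

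Let $c\leq t\leq N$. By Bott's theorem, $\Sigma^\alpha\cQ(-t)$ has non-zero cohomology if and only if the set $\{\alpha_i-i\}_i$ is disjoint from the interval $[t-N,t-N+c-1]$. This interval consists of $c$ of the $N$ integers in $[c-N,c-1]$. The map $\alpha\mapsto\{\alpha_i-i\}_i$ is a bijection onto the $(N-c)$-element subsets of the latter. So exactly one $\alpha$ has non-zero cohomology, and that cohomology is one-dimensional. By Serre duality, $\RHom(E,\cO(t-N))$ is a shift of a simple $\End(E)$-module.

A minimal complex of projective modules is left orthogonal to a simple module if and only if the projective cover of that module does not occur in it. Therefore $\sS$ is generated by the summands of $E$ which do not correspond to these simple modules.
\end{proof}

\begin{Ex}\label{quadric}
The coordinate ring of a smooth quadric of positive dimension is admissible. Indeed, it is Koszul, and by \cite{BEH} its graded singularity category is semisimple, with one or two indecomposable objects up to suspension. These are given by matrix factorizations with linear entries. Their sum $T$, generated in degree $0$, is a tilting object with $FT\simeq T$ and satisfies (A3).
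\end{Ex}

Combining these results with \ref{closure} and \ref{conseq}, we obtain the following.

\begin{Cor}
Let $R$ be a Segre product of rings with a common Gorenstein parameter $a$. Suppose that each factor is a Gorenstein Veronese subring of a polynomial ring in at least two variables, or of a ring in \ref{Grass} or \ref{quadric}, and that $R$ is singular. Then $\sg^\Z\!R$ is the derived category of a $(\dim R-a-1)$-representation infinite algebra. If one of the factors comes from a polynomial ring or from $R_{2,N}$ with $N$ odd, then all conclusions of \ref{conseq} hold.
\end{Cor}

Our arguments do not decide whether $R_{c,N}$ itself is admissible for $3\leq c\leq N-3$.

\end{document}
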